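\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\SL}{SL}
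\DeclareMathOperator{\Res}{Res}

\title[Limit laws of mixed character sums]{Limit laws of mixed character sums and repulsion of roots of polynomial congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mixed character sums
\[
\sum_{n\le x}\chi(n)e(n\theta)
\]
for a random character $\chi$ modulo a prime $q$. For $x\asymp q$ and $\theta$ near $k_q/q$, Bober, Klurman and Shala found the limiting process along almost all primes when $k_q\to\infty$ with $k_q=o(q/\log q)$, and when $k_q/q$ tracks a fixed irrational number. We give a necessary and sufficient condition for this limit law in a class of sequences that contains both cases and all monotone sequences with $0\le k_q<q$. In particular, the expected range $k_q=o(q)$ holds for monotone sequences. We also determine all possible limit laws, prove that the exceptional set of primes cannot be removed for almost every $\theta$, and obtain a Gaussian law along all primes when $q^{1-o(1)}\le x=o(q)$. The main ingredient is a repulsion principle for roots of a polynomial congruence of any degree to nearby prime moduli.
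\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit laws of the mixed character sums
\[
S(\chi,x,\theta)=\sum_{n\le x}\chi(n)e(n\theta),
\]
where $e(u)=e^{2\pi iu}$ and $\chi$ is drawn uniformly from the $q-1$ Dirichlet characters to a large prime modulus $q$. Two questions guide the discussion.

\begin{problem}\label{P1}
Let $x\asymp q$. Which limit laws can occur, and which frequencies $\theta=\theta_q$ produce the law of a model with independent coefficients?
\end{problem}

\begin{problem}\label{P2}
For a fixed irrational $\theta$, is there a limit law along all primes, or do some primes have to be discarded?
\end{problem}

Harper \cite{Ha} proved that $S(\chi,x,0)$ is typically $o(\sqrt x)$ once $x$ and $q/x$ are both large. Irrational frequencies behave differently. Under mild Diophantine conditions, Soundararajan and Xu \cite{SX} obtained a central limit theorem for the random multiplicative model, and Wang and Xu \cite{WX} showed that the smoothed character sum has average size $\asymp\sqrt x$. The latter authors asked for which lengths the law of $S(\chi,x,\sqrt2)$ is Gaussian. Large values for a fixed character have been studied by Iggidr \cite{Ig} and Tardy \cite{Ta}.

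The strongest result we know of on Problem \ref{P1} is due to Bober, Klurman and Shala \cite{BKS}. Fix real numbers $\alpha$ and $\beta>0$ throughout, and consider the random element
\[
F_{k,q}(t)=\frac1{\sqrt q}\sum_{\alpha q<n\le(\alpha+\beta)q}\chi(n)\,e\Big(\frac{n(k+t)}q\Big),\qquad 0\le t\le1,
\]
of $\mathscr C[0,1]$. The model with independent coefficients is
\[
F_{\alpha,\beta}(t)=\sum_{l\in\Z}c_l(t)\bX(l),\qquad c_l(t)=\int_\alpha^{\alpha+\beta}e((l+t)u)\ud u,
\]
where the $\bX(l)$ are independent and uniform on the unit circle. Theorem 1 of \cite{BKS} identifies the limit of $F_{k,q}$ for fixed $k$. It also shows that $F_{k_q,q}$ converges in distribution to $F_{\alpha,\beta}$
\begin{itemize}
\item[(a)] along all primes, if $k_q\to\infty$ and $k_q=q^{o(1)}$;
\item[(b)] along a full density set of primes, if $k_q\to\infty$ and $k_q=o(\pi(q))$;
\item[(c)] along a full density set of primes, if $k_q=\floor{\theta q}$ with $\theta$ irrational.
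\end{itemize}
In \cite[\S6]{BKS} it is suggested that (b) should extend to $k_q=o(q)$. The route proposed there is equidistribution of roots of polynomial congruences to prime moduli, in every degree. We take a different route, which needs no equidistribution.

Call a sequence of integers $(k_q)$ indexed by the primes \emph{thin} if $|k_q|\le q^{A}$ for some constant $A$ and if, for every $\eps>0$, the points $(q,k_q)$ with $X<q\le 2X$ can be covered by $o(\pi(X))$ sets, each of which is a straight line or an axis-parallel square of side $X^\eps$. Densities are always taken relative to the primes. Our main result shows that the only obstruction for such sequences is the obvious one.

\begin{theorem}\label{thm:main}
For a thin sequence $(k_q)$ the following are equivalent.
\begin{itemize}
\item[(i)] $F_{k_q,q}$ converges in distribution to $F_{\alpha,\beta}$ along a full density set of primes.
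\item[(ii)] For all integers $a$ and $b\ge1$, the primes $q$ with $bk_q\equiv a\pmod q$ have density zero.
\end{itemize}
\end{theorem}

The sequences in (b) are thin, since horizontal lines cover them, and they satisfy (ii). Case (c) is contained in the next corollary, in which $q^+$ is the prime following $q$.

\begin{corollary}\label{cor:monotone}
Every sequence with $\sum_{q\le X}|k_{q^+}-k_q|\le X^{1+o(1)}$ is thin. In particular \textup{(i)} and \textup{(ii)} are equivalent for every non-decreasing sequence with $0\le k_q<q$. Moreover, \textup{(i)} holds in each of the following cases:
\begin{enumerate}
\item $k_q$ is non-decreasing, $k_q\to\infty$ and $k_q=o(q)$;
\item $k_q=\theta q+o(q/(\log q)^2)$ with $\theta$ irrational.
\end{enumerate}
\end{corollary}

Next we drop all conditions on $k_q$ and describe every limit law. For $\xi\in\C$, let $\bW_\xi$ be a Haar-random character of the discrete group $\Q(\xi)^\times$, and put $\bW_\xi(0)=0$. Let $\bX$ be uniform on the unit circle and independent of $\bW_\xi$, and define
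\[
Z^\xi_l=\bX\,\bW_\xi(\xi-l),\qquad F^\xi(t)=\sum_{l\in\Z}c_l(t)Z_l^\xi .
\]
For $\xi=k\in\Z$ this is the limit found in \cite{BKS} for fixed $k$. Similar coefficients model the Hurwitz zeta function with algebraic parameter; see \cite{Mi}.

By a \emph{relation polynomial} we mean a non-zero polynomial of the form
\[
h_{\bm,\bn}(z)=\prod_{i=1}^r(z-m_i)-\prod_{i=1}^r(z-n_i),\qquad \bm,\bn\in\Z^r .
\]
We call $\xi$ \emph{resonant} if it is a root of one. The polynomials $(z+1)^r-z^r$ show that resonant numbers can have arbitrarily large degree. For the related question of which algebraic numbers have multiplicatively dependent translates, see \cite{DD,An}.

\begin{theorem}\label{thm:laws}
Let $(k_q)$ be any sequence of integers indexed by an infinite set of primes $\cQ$.
\begin{enumerate}
\item Every infinite subset of $\cQ$ has an infinite subset along which $F_{k_q,q}$ converges in distribution to $F^\xi$ for some $\xi\in\C$. Every $F^\xi$ arises in this way for some $\cQ$ and $(k_q)$.
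\item $F^\xi$ has the same law as $F_{\alpha,\beta}$ if and only if $\xi$ is not resonant.
\item $F_{k_q,q}$ converges in distribution to $F_{\alpha,\beta}$ along $\cQ$ if and only if, for each relation polynomial $h$, only finitely many $q\in\cQ$ divide $h(k_q)$.
\end{enumerate}
\end{theorem}

The sufficiency in (3), which includes (a), is implicit in \cite{BKS}. The necessity is what allows us to answer Problem \ref{P2}. Call a set of primes $\cE$ \emph{admissible for $\theta$} if its complement in the primes is infinite and $F_{\floor{\theta q},q}$ converges in distribution to $F_{\alpha,\beta}$ along that complement. Write $\cE(X)=\#(\cE\cap[1,X])$. For every irrational $\theta$, the proof of (c) gives an admissible set with $\cE(X)\ll_\eps X^{1/2+\eps}$. The need for such a set is discussed in \cite{BKS} but not proved.

\begin{theorem}\label{thm:exceptional}
For almost every real $\theta$, every admissible set satisfies
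\[
\limsup_{X\to\infty}\frac{\cE(X)}{\log\log X}=\infty,
\]
and some admissible set satisfies $\cE(X)\le(\log\log X)(\log\log\log X)^2$ for all $X\ge100$. In particular, for almost every $\theta$, statement \textup{(c)} is false along the full sequence of primes.
\end{theorem}

\subsection{Shorter sums}
The exceptional primes disappear when the length is $o(q)$. Let $B$ be a standard complex Brownian motion, and let $\|u\|$ be the distance from a real number $u$ to $\Z$.

\begin{theorem}\label{thm:short}
Let $x,y,\theta$ be real numbers depending on $q$, and suppose that $H=q/x$ satisfies $H\to\infty$ and $H=q^{o(1)}$. Suppose that for some fixed $\eps\in(0,1/2)$ and all large $q$,
\begin{equation}\label{eq:minor}
\|b\theta\|\ge H^\eps/x\qquad\text{for all integers }1\le b\le H^\eps.
\end{equation}
Then, as $q\to\infty$ along all primes, the process
\[
S_q(t)=\frac1{\sqrt x}\sum_{y<n\le y+x}\chi(n)\,e\Big(n\theta+\frac{(n-y)t}{x}\Big)
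\]
converges in distribution in $\mathscr C[0,1]$ to $\int_0^1e(tu)\ud B(u)$.
\end{theorem}

Any fixed irrational $\theta$ that is not a Liouville number satisfies \eqref{eq:minor}. So $x^{-1/2}S(\chi,x,\sqrt2)$ tends to a standard complex Gaussian whenever $q^{1-o(1)}\le x=o(q)$. This answers \cite[Question 1.2]{WX} in that range.

\subsection{Application to the $n$th prime}
The sequence $k_q=\pi(q)$ lies just outside the range of (b). Let $p_n$ be the $n$th prime. Matsusaka and Seki \cite{MS} conjectured that no non-zero $f\in\Z[z]$ has $p_n\mid f(n)$ for all large $n$, and Seki \cite{Se} has proved this. His theorem is the closest earlier result that we know of to our repulsion principle. We do not use it, and we have not compared the two proofs. Our argument gives a power saving.

\begin{corollary}\label{cor:pn}
For every non-zero $f\in\Z[z]$ there is $c>0$ such that
\[
\#\{n\le N: p_n\mid f(n)\}\ll_f N^{1-c}.
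\]
\end{corollary}

\begin{remark}
Two natural statements are not proved here. The first is (i) for an \emph{arbitrary} sequence $k_q\to\infty$ with $k_q=o(q)$. By Theorem \ref{thm:laws}(3), it is equivalent to saying that $q\mid f(k_q)$ holds with density zero for every such sequence and every irreducible factor $f$ of a relation polynomial. For quadratic $f$ this follows from \cite{DFI,To}, but in general degree we need thinness. The second is a Gaussian law for $x=q^c$ with $0<c<1$ fixed.

Theorem \ref{thm:main} does need some hypothesis on $(k_q)$. Take $k_q^2\equiv-1\pmod q$ when $q\equiv1\pmod4$, and $k_q=\floor{\log q}$ otherwise. Then (ii) holds, while (i) fails because of the relation polynomial
\begin{equation}\label{eq:i}
(z+1)^4-(z-1)^4=8z(z^2+1).
\end{equation}
\end{remark}

\section{Roadmap to the proofs}

As in \cite{BKS}, Fourier expansion turns $F_{k,q}$ into a series whose coefficients are the values $\chibar(k-l)$ times a normalized Gauss sum. The moments of these coefficients record which relation polynomials vanish at $k$ modulo $q$. Along a subsequence, the polynomials that vanish at $k_q$ form a prime ideal of $\Z[z]$, and this ideal produces the number $\xi$. Section \ref{sec:process} carries this out.

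To prove that a condition is necessary, we must show that a resonance changes the law of the process. This is not automatic, because for $\beta<1$ the function $\sum_lc_l(t)Z_l$ does not determine the sequence $(Z_l)$. In Section \ref{sec:distinguish} we show that if the law were unchanged, then the set of shortest relations would have a gap in its Fourier spectrum. A Zariski density argument rules this out.

Theorem \ref{thm:main} then comes down to showing that $q\mid f(k_q)$ is rare for each irreducible $f$ of degree at least two. This follows from our repulsion principle, proved in Section \ref{sec:repulsion}.

\begin{proposition}\label{prop:repulsion}
Let $f\in\Z[z]$ be irreducible of degree $d\ge2$, and let $A\ge1$. There are $\eta>0$ and $C$, depending only on $d$ and $A$, with the following property for all $X$ that are large in terms of $f$ and $A$. If $\Omega\subset\R^2$ is a line or an axis-parallel square of side $X^\eta$, then at most $C$ primes $p\in(X,2X]$ admit an integer $k$ with
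\[
(p,k)\in\Omega,\qquad |k|\le X^A,\qquad p\mid f(k).
\]
\end{proposition}

The case of a line is essentially the argument of \cite[\S6]{BKS}. For a square, we pass an auxiliary curve through the points, in the spirit of Bombieri and Pila \cite{BP}. Each prime $p$ divides one and the same resultant. This forces the curve to pass through $(0,\xi)$ for every root $\xi$ of $f$. But the curve has small coefficients in coordinates centred at one of the points, so it cannot have two such points so far from that centre.

Section \ref{sec:main} deduces Theorem \ref{thm:main} and the corollaries. For Theorem \ref{thm:exceptional} we show, by a second moment argument, that $\floor{\theta q}$ is often close to a square root of $-1$ modulo $q$ (Section \ref{sec:exceptional}). For Theorem \ref{thm:short} we use that the dual sum has $q^{o(1)}$ terms, so that all of its moments can be computed (Section \ref{sec:short}).

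Implied constants may depend on $\alpha$ and $\beta$ throughout.

\section{The limiting processes}\label{sec:process}

Orthogonality of characters gives, for any function $v$ on $\Z/q\Z$,
\begin{equation}\label{eq:orth}
\E\Big|\sum_{n\bmod q}v(n)\chi(n)\Big|^2\le\sum_{n\bmod q}|v(n)|^2 .
\end{equation}
For a $1$-periodic function $w$, put
\[
\Lambda(w)=\frac1{\sqrt q}\sum_{n\bmod q}\chi(n)e(nk/q)w(n/q).
\]
Let $w_t(u)=\sum_{j\in\Z}e((u+j)t)\mathbf 1_{(\alpha,\alpha+\beta]}(u+j)$. Then
\[
F_{k,q}(t)=\Lambda(w_t),\qquad c_l(t)=\int_0^1w_t(u)e(lu)\ud u,
\]
and we have $|w_t(u)|\ll1$ and $|w_s(u)-w_t(u)|\ll|s-t|$.

By the definition of $Z^\xi_l$,
\begin{equation}\label{eq:Zmoments}
\E\prod_{i=1}^rZ^\xi_{m_i}\prod_{j=1}^s\overline{Z^\xi_{n_j}}
=\mathbf 1\Big\{r=s,\ \prod_i(\xi-m_i)=\prod_j(\xi-n_j)\ne0\Big\}.
\end{equation}
In particular the $Z_l^\xi$ are orthogonal. They are bounded by $1$, so the series $F^\xi(t)$ converges in mean square.

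\begin{lemma}\label{lem:tight}
The processes $F_{k,q}$, for all $k$ and $q$, form a tight family in $\mathscr C[0,1]$. The processes $F^\xi$ and $F_{\alpha,\beta}$ have continuous versions.
\end{lemma}

\begin{proof}
If $F$ is any of these processes, then $\E|F(0)|^2\ll1$ and $\E|F(s)-F(t)|^2\ll|s-t|^2$. This follows from \eqref{eq:orth} for $F_{k,q}$, and from Parseval's identity for the others. Now apply Kolmogorov's criteria for tightness and continuity.
\end{proof}

We always work with the continuous versions. Let $\tau(\chi)$ be the Gauss sum and $\chi_0$ the principal character, and put
\[
\fg(\chi)=\tau(\chi)/\sqrt q,\qquad Y_l=\fg(\chi)\chibar(k-l).
\]
Then $|Y_l|\le1$. For $\chi\ne\chi_0$ we have $\Lambda(w)=Y_l$ when $w(u)=e(-lu)$.

\begin{lemma}\label{lem:moments}
Uniformly in the integers $k,m_i,n_j$,
\[
\E\prod_{i=1}^rY_{m_i}\prod_{j=1}^s\overline{Y_{n_j}}
=\mathbf 1\Big\{r=s,\ \prod_i(k-m_i)\equiv\prod_j(k-n_j)\not\equiv0\ (\mathrm{mod}\ q)\Big\}+O_{r,s}(q^{-1/2}).
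\]
\end{lemma}

\begin{proof}
By conjugation we may assume that $r\ge s$. We may also assume that $q$ divides no $k-m_i$ and no $k-n_j$, since otherwise the product and the indicator both vanish. Let $a\equiv\prod(k-n_j)/\prod(k-m_i)\pmod q$. As $|\fg(\chi)|=1$ for $\chi\ne\chi_0$, the left side is $\E\,\fg(\chi)^{r-s}\chi(a)+O(1/q)$. If $r=s$, use orthogonality. If $r>s$, use Deligne's bound for hyper-Kloosterman sums in the form $|\E\,\tau(\chi)^n\chi(a)|\le nq^{(n-1)/2}$ for $n\ge1$; see \cite[\S5.1]{BKS}.
\end{proof}

Say that $k_q$ \emph{tends algebraically to $\xi$} along an infinite set of primes if, for each $f\in\Z[z]$ and all large $q$ in the set, $q\mid f(k_q)$ holds exactly when $f(\xi)=0$.

\begin{proposition}\label{prop:converge}
If $k_q$ tends algebraically to $\xi$ along $\cQ$, then $F_{k_q,q}$ converges in distribution to $F^\xi$ along $\cQ$.
\end{proposition}

\begin{proof}
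By Lemma \ref{lem:moments} and \eqref{eq:Zmoments}, every mixed moment of $(Y_l)$ tends to that of $(Z^\xi_l)$. The variables are bounded, so $(Y_l)_{|l|\le L}$ converges in distribution to $(Z_l^\xi)_{|l|\le L}$ for each fixed $L$.

Let $w_{t,L}(u)=\sum_{|l|\le L}c_l(t)e(-lu)$. Outside an event of probability $1/(q-1)$ we have $\Lambda(w_{t,L})=\sum_{|l|\le L}c_l(t)Y_l$ for all $t$. By \eqref{eq:orth} and Riemann integrability,
\[
\limsup_{q\to\infty}\E|F_{k_q,q}(t)-\Lambda(w_{t,L})|^2\le\int_0^1|w_t-w_{t,L}|^2\ud u=\sum_{|l|>L}|c_l(t)|^2 .
\]
This tends to $0$ as $L\to\infty$, and it also bounds the mean square of the tail of $F^\xi(t)$. Hence the finite-dimensional distributions converge, and Lemma \ref{lem:tight} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}(1)]
Since $\Z[z]$ is countable, we can pass to an infinite subset of the given primes on which, for each $f$, either $q\mid f(k_q)$ for all large $q$, or $q\nmid f(k_q)$ for all large $q$. The polynomials of the first kind form a prime ideal $I$ with $I\cap\Z=0$. The domain $\Z[z]/I$ embeds in $\C$, and $k_q$ tends algebraically to the image $\xi$ of $z$. Proposition \ref{prop:converge} now applies.

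Conversely, $k_q=\floor{\log q}$ tends algebraically to any transcendental $\xi$. If $\xi$ is algebraic, with primitive minimal polynomial $f$, then $f$ has a root $k_q$ modulo infinitely many primes $q$. A polynomial in $\Z[z]$ either is a multiple of $f$ or has non-zero resultant with $f$. So these $k_q$ tend algebraically to $\xi$.
\end{proof}

\section{Distinguishing the limit laws}\label{sec:distinguish}

For $r\ge1$ and $v=(\bm,\bn)\in\Z^{2r}$, put
\[
\Delta_r(v)=\E\prod_{i=1}^rZ^\xi_{m_i}\overline{Z^\xi_{n_i}}-\E\prod_{i=1}^r\bX(m_i)\overline{\bX(n_i)} .
\]
If $\xi\notin\Z$, then \eqref{eq:Zmoments} shows that $\Delta_r$ is the indicator function of
\[
R_r=\{(\bm,\bn)\in\Z^{2r}:\ h_{\bm,\bn}(\xi)=0,\ \bn\text{ is not a permutation of }\bm\}.
\]

\begin{lemma}\label{lem:rational}
Every rational $\xi$ is resonant. If $\xi\in\Q\setminus\Z$, then $R_2$ is Zariski dense in the irreducible quadric $(\xi-m_1)(\xi-m_2)=(\xi-n_1)(\xi-n_2)$ in $\C^4$.
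\end{lemma}

\begin{proof}
An integer $\xi$ is a root of $(z-\xi)z-(z-\xi)(z-1)$. Now let $\xi$ have denominator $b\ge2$. Take integers $s,t,u,v\equiv1\pmod b$ with $t\ne u$ and $s\ne v$. The equations
\[
\xi-m_1=\xi st,\quad \xi-m_2=\xi uv,\quad \xi-n_1=\xi su,\quad \xi-n_2=\xi tv
\]
define a point of $R_2$. These quadruples $(s,t,u,v)$ are Zariski dense in $\C^4$, and the same equations map $\C^4$ onto the quadric.
\end{proof}

\begin{lemma}\label{lem:isolated}
If $\xi$ is resonant, then for some $r$ a sequence of translates of $\Delta_r$ converges pointwise to a non-zero function of finite support.
\end{lemma}

\begin{proof}
If $\xi\in\Z$, then $\Delta_1$ is supported on the single point $(\xi,\xi)$, where it equals $-1$. So let $\xi\notin\Z$, and take $r$ minimal with $R=R_r$ non-empty. Then $r\ge2$. Every point of $R$ has $m_i\ne n_j$ for all $i,j$, since a common factor could be cancelled. Let $\overline R$ be the Zariski closure of $R$ in $\C^{2r}$, and let $\Gamma$ be an irreducible component of $\overline R$ of maximal dimension. Then $R\cap\Gamma$ is dense in $\Gamma$.

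We claim that $\Gamma$ is not invariant under translation by any non-zero $(\mathbf a,\mathbf b)\in\Z^{2r}$. If it were, then for each $(\bm,\bn)\in R\cap\Gamma$ we would have
\[
\prod_i(\xi-m_i-ta_i)=\prod_i(\xi-n_i-tb_i)
\]
for all integers $t$, and hence identically in $t$. No factor is the zero polynomial, so both sides are non-constant and they share a root. Therefore
\begin{equation}\label{eq:hyperplane}
b_j(\xi-m_i)=a_i(\xi-n_j)\quad\text{for some $i,j$ with }a_ib_j\ne0 .
\end{equation}
For irrational $\xi$ this gives $a_i=b_j$ and then $m_i=n_j$, which we have excluded. For rational $\xi$, Lemma \ref{lem:rational} shows that $r=2$ and that $\Gamma$ is an irreducible quadric. By \eqref{eq:hyperplane} it would lie in a finite union of hyperplanes, which is impossible. This proves the claim.

Let $U=\{u\in\Z^{2r}:\Gamma+u\subset\overline R\}$. For $u\in U$ the variety $\Gamma+u$ is a component of $\overline R$, because its dimension is maximal. By the claim, different $u$ give different components. So $U$ is finite, and it contains $0$. For an integer vector $u\notin U$, the set $\{v\in\Gamma:v+u\in\overline R\}$ is a proper closed subset of $\Gamma$. Hence for every $L$ there is $v_L\in R\cap\Gamma$ such that $v_L+u\notin R$ whenever $|u|\le L$ and $u\notin U$. Along a subsequence, the functions $u\mapsto\Delta_r(v_L+u)$ converge pointwise to the indicator function of a subset of $U$ that contains $0$.
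\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}(2)]
If $\xi$ is not resonant, then \eqref{eq:Zmoments} shows that $(Z^\xi_l)$ and $(\bX(l))$ have the same moments. They are bounded, so they have the same law.

Suppose now that $\xi$ is resonant and that $F^\xi$ has the law of $F_{\alpha,\beta}$. Let $V$ be the closed span in $\ell^2(\Z)$ of the sequences $(c_l(t))_l$ for $0\le t\le1$. The maps $a\mapsto\sum a_lZ_l^\xi$ and $a\mapsto\sum a_l\bX(l)$ are continuous from $\ell^2$ to $L^2$. So they give the same joint law on any finite set of sequences $a\in V$.

The functions $u\mapsto e(tu)$ with $0\le t\le1$ span a dense subspace of $L^2(\alpha,\alpha+\beta)$. Indeed, a function orthogonal to all of them has an entire Fourier transform that vanishes on an interval. The map $\varphi\mapsto(\int\varphi(u)e(lu)\ud u)_l$ is bounded from $L^2(\alpha,\alpha+\beta)$ to $\ell^2$, so its image lies in $V$. Take a non-zero smooth $\varphi$ supported on a subinterval of $(\alpha,\alpha+\beta)$ of length less than $1$. Its image $a$ is a non-zero element of $\ell^1$. Replacing $\varphi(u)$ by $\varphi(u)e(-ju)$ shows that every translate $(a_{l-j})_l$ lies in $V$.

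Take $r$ as in Lemma \ref{lem:isolated}, and put $K(\bm,\bn)=\prod_{i\le r}a_{m_i}\overline{a_{n_i}}$. Comparing mixed moments for $2r$ translates of $a$ gives
\[
\sum_{v\in\Z^{2r}}\Delta_r(v)K(v-u)=0\qquad\text{for all }u\in\Z^{2r}.
\]
The same identity holds for every translate of $\Delta_r$. By dominated convergence it holds for the non-zero, finitely supported limit in Lemma \ref{lem:isolated}. Taking Fourier transforms, we obtain a non-zero trigonometric polynomial whose product with the continuous function $\widehat K$ vanishes identically. Such a polynomial is non-zero on a dense set. Hence $\widehat K=0$, contrary to $a\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}(3)]
Suppose that for each relation polynomial $h$ only finitely many $q\in\cQ$ divide $h(k_q)$. Then every algebraic limit $\xi$ along a subset of $\cQ$ is non-resonant. By the proof of (1), and by (2), every subsequence has a further subsequence converging to $F_{\alpha,\beta}$. So the whole sequence converges.

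If instead $q\mid h(k_q)$ for infinitely many $q\in\cQ$, then along some of these primes $k_q$ tends algebraically to a root $\xi$ of $h$. The limit $F^\xi$ differs in law from $F_{\alpha,\beta}$ by (2).
\end{proof}

\section{Repulsion of roots}\label{sec:repulsion}

We now prove Proposition \ref{prop:repulsion}. In this section implied constants may depend on $f$ and $A$. We use repeatedly that the Sylvester resultant of two polynomials lies in the ideal that they generate.

\subsection{Lines}
If at least two primes occur, then the line has an equation $bk-cp=a$ in integers with $1\le b\le X$, $|c|\le2X^A$ and $|a|\le5X^{A+1}$. Every prime that occurs then divides the integer $b^df(a/b)$. This integer is non-zero because $f$ has no rational root, and it is $O(X^{d(A+1)})$. So for large $X$ at most $d(A+1)+1$ primes occur.

\subsection{Squares}
Put
\[
D=\lceil2Ad\rceil,\qquad r=\frac{D(D+3)}2,\qquad \eta=\frac1{4d^2D^2r},\qquad H=X^\eta .
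\]
Suppose that a square of side $H$ contains $r$ points $(p_j,k_j)$ as in the proposition, with the $p_j$ distinct. We shall reach a contradiction for large $X$. Write $(u_j,v_j)=(p_j-p_1,k_j-k_1)$, so that $|u_j|,|v_j|\le H$. Let $a_f$ be the leading coefficient of $f$.

\smallskip
\noindent\emph{Step 1: an auxiliary curve.}
The polynomials in $u,v$ of total degree at most $D$ form a space of dimension $r+1$. By Cramer's rule, some non-zero $Q\in\Z[u,v]$ in this space vanishes at all $(u_j,v_j)$ and has coefficients $O(H^{Dr})$. By Gelfond's lemma \cite[Lemma 1.6.11]{BG}, every factor of $Q$ in $\Z[u,v]$ also has coefficients $O(H^{Dr})$. The degrees of the irreducible factors of $Q$ add up to at most $D$. So one irreducible factor $G$, of degree $g\ge1$, vanishes at $(u_j,v_j)$ for all $j$ in a set $J$ with
\begin{equation}\label{eq:many}
\#J\ge\frac{gr}D=\frac{g(D+3)}2 .
\end{equation}

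The polynomial $G$ is irreducible over $\C$. Otherwise it would be a constant times a product of at least two distinct conjugate irreducible polynomials, each of degree at most $g/2$. A rational zero of $G$ would be a zero of all of them. B\'ezout's theorem would then give $\#J\le g^2/4$, which contradicts \eqref{eq:many} since $g\le D$.

Also $G$ involves $v$. Otherwise it would be a linear polynomial in $u$, whereas the $u_j$ are distinct and $\#J>1$.

\smallskip
\noindent\emph{Step 2: the curve meets the roots of $f$.}
Let $P(z)=G(-p_1,z-k_1)\in\Z[z]$. Its degree is at most $g$ and its coefficients are $O(H^{Dr}X^{Ag})$. For $j\in J$ we have $-p_1\equiv u_j\pmod{p_j}$, and so
\[
P(k_j)=G(-p_1,v_j)\equiv G(u_j,v_j)=0\pmod{p_j}.
\]
We also have $f(k_j)\equiv0\pmod{p_j}$. Hence $p_j$ divides the integer
\[
N=a_f^{\,g}\prod_{f(\xi)=0}P(\xi),
\]
which is the Sylvester resultant of $f$ and $P$ formed with the degrees $d$ and $g$. Now
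\[
|N|\ll H^{dDr}X^{Adg}\le X^{Adg+1},
\qquad\text{while}\qquad
\prod_{j\in J}p_j>X^{g(D+3)/2}\ge X^{Adg+3/2}.
\]
Thus $N=0$ for large $X$. Since $f$ is irreducible, it follows that
\begin{equation}\label{eq:through}
G(-p_1,\xi-k_1)=0\qquad\text{for every root $\xi$ of }f.
\end{equation}

\smallskip
\noindent\emph{Step 3: two roots are incompatible with small coefficients.}
As $d\ge2$, we may choose distinct roots $\xi,\xi'$ of $f$. The polynomials $G(u,v+\xi)$ and $G(u,v+\xi')$ are irreducible over $\C$, and they have the same leading term in $v$. If they were proportional they would be equal. Then $G$ would be periodic in $v$, and so independent of $v$, contrary to Step 1. Therefore
\[
\rho(u)=a_f^{2D^2}\Res_v\big(G(u,v+\xi),\,G(u,v+\xi')\big)
\]
is not the zero polynomial. By \eqref{eq:through}, both polynomials vanish at $(u,v)=(-p_1,-k_1)$. Hence $\rho(-p_1)=0$.

The resultant is a determinant of size at most $2D$, and its entries have algebraic integer coefficients after multiplication by $a_f^D$. So the coefficients of $\rho$ are algebraic integers in the field $\Q(\xi,\xi')$, whose degree is at most $d^2$, and all their conjugates are $O(H^{2D^2r})$. The product of the conjugates of $\rho$ is then a non-zero polynomial in $\Z[u]$ with coefficients $O(H^{2d^2D^2r})=O(X^{1/2})$. Its root $-p_1$ divides its lowest non-zero coefficient. This gives $X<p_1\ll X^{1/2}$, which is false for large $X$.

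So fewer than $r$ primes occur in any square of side $X^\eta$, and Proposition \ref{prop:repulsion} is proved. \qed

\section{Proofs of Theorem \ref{thm:main} and the corollaries}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
Assume that (i) holds along $\cP$, and let $a$ and $b\ge1$ be given. By Lemma \ref{lem:rational}, $a/b$ is a root of a relation polynomial $h$. If $q\nmid b$ and $bk_q\equiv a\pmod q$, then $q\mid h(k_q)$. By Theorem \ref{thm:laws}(3), only finitely many such $q$ lie in $\cP$. This proves (ii).

Now assume (ii). For $f\in\Z[z]$ let $B_f=\{q:q\mid f(k_q)\}$. If $f$ is linear, then $B_f$ has density zero by (ii). If $f$ is irreducible of degree at least two, apply Proposition \ref{prop:repulsion}, with $A$ enlarged so that $|k_q|\le X^A$ for $X<q\le2X$. Thinness with $\eps=\eta$ gives $\#(B_f\cap(X,2X])=o(\pi(X))$, so $B_f$ again has density zero. By factoring, $B_h$ has density zero for every relation polynomial $h$.

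List the relation polynomials as $h_1,h_2,\dots$. Choose $X_1<X_2<\cdots$ tending to infinity such that $B_{h_1}\cup\dots\cup B_{h_j}$ has at most $\pi(X)/j$ elements up to $X$ whenever $X\ge X_j$. The set $\bigcup_j(B_{h_j}\cap(X_j,\infty))$ has density zero, and it contains all but finitely many elements of each $B_{h_j}$. Theorem \ref{thm:laws}(3), applied to its complement, gives (i). \qed

\subsection{Proof of Corollary \ref{cor:monotone}}
Join the points $(q,k_q)$ with $X<q\le2X$, in order, by a polygonal path. Its length is at most $X+W$, where $W=\sum_{q\le2X}|k_{q^+}-k_q|$. So the points can be covered by
\begin{equation}\label{eq:cover}
O\big(1+(X+W)X^{-\eps}\big)
\end{equation}
squares of side $X^\eps$. If $W\le X^{1+o(1)}$, then this is $o(\pi(X))$, and $k_q$ has polynomial growth. Hence the sequence is thin. A non-decreasing sequence with $0\le k_q\ll q$ has $W\ll X$.

In case (1) we have $0<bk_q-a<q$ for all large $q$, so (ii) holds.

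In case (2), a congruence $bk_q\equiv a\pmod q$ implies $\|b\theta\|\le(|a|+b|k_q-\theta q|)/q$. This happens only finitely often, so (ii) holds. To check thinness, let
\[
E=1+\max_{X<q\le2X}|k_q-\theta q|=o(X/(\log X)^2).
\]
By Dirichlet's theorem there are integers $b,c$ with $1\le b\le\sqrt{X/E}$ and $|b\theta-c|\le\sqrt{E/X}$. Then $|bk_q-cq|\le3\sqrt{XE}$ for $X<q\le2X$. So the points lie on $O(\sqrt{XE})=o(\pi(X))$ lines. \qed

\subsection{Proof of Corollary \ref{cor:pn}}
Take $k_q=\pi(q)$. Constant and linear factors of $f$ account for only finitely many $n$. For an irreducible factor of higher degree, Proposition \ref{prop:repulsion} and \eqref{eq:cover} give $O(X^{1-\eta})$ primes in $(X,2X]$. Sum over dyadic ranges and use $p_N\ll N\log N$. \qed

\section{Proof of Theorem \ref{thm:exceptional}}\label{sec:exceptional}

We write $|\cdot|$ for the Lebesgue measure of a subset of $\R$.

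\subsection{A small admissible set}
Let $\lambda(X)=(\log\log X)(\log\log\log X)^2$. This function is increasing for $X\ge100$, and $\sum_{q\ge100}1/(q\lambda(q))<\infty$ by Mertens' theorem. Fix a relation polynomial $h$. The condition $q\mid h(\floor{\theta q})$ is $1$-periodic in $\theta$, and for large $q$ it defines a subset of $[0,1)$ of measure at most $(\deg h)/q$. Hence for almost every $\theta$ we have
\[
\sum_{q\ge100,\ q\mid h(\floor{\theta q})}\frac1{\lambda(q)}<\infty
\]
for every relation polynomial $h$. For the $j$th relation polynomial, delete finitely many primes so that the sum is at most $2^{-j}$. Let $\cE$ be the union over $j$ of the remaining primes. Then $\sum_{q\in\cE}1/\lambda(q)\le1$, and so $\cE(X)\le\lambda(X)$. The set $\cE$ is admissible by Theorem \ref{thm:laws}(3).

\subsection{The lower bound}
Let $\cR$ be the set of pairs $(q,\nu)$ with $q$ an odd prime, $\nu\in\Z$ and $q\mid\nu^2+1$. We use two known results. The first is the theorem of Duke, Friedlander and Iwaniec \cite{DFI}: for each fixed bounded interval $I$ of positive length,
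\begin{equation}\label{eq:DFI}
\#\{(q,\nu)\in\cR:\ q\le X,\ \nu/q\in I\}\sim|I|\,\pi(X).
\end{equation}
The second is the lattice point count that follows from Selberg's spectral gap; see \cite[Theorem 3.2]{NS}. Let $\|g\|^2$ be the sum of the squares of the entries of a matrix $g$. There are absolute constants $\kappa,\delta,C>0$ such that, for all $N,Y\ge1$ and $g_0\in\SL_2(\Z/N\Z)$,
\begin{equation}\label{eq:lattice}
\#\{g\in\SL_2(\Z):\|g\|^2\le Y,\ g\equiv g_0\ (\mathrm{mod}\ N)\}=\frac{\kappa Y}{\#\SL_2(\Z/N\Z)}+O(N^CY^{1-\delta}).
\end{equation}

\begin{lemma}\label{lem:sieve}
Let $L\ge1$. Uniformly for $(q,\nu)\in\cR$ and $T\ge2$, the number of $(q',\nu')\in\cR$ with $qT/2\le q'\le qT$ and $|\nu'/q'-\nu/q|\le L/q$ is $O_L(T/\log T)$.
\end{lemma}

\begin{proof}
The points $\omega=(\nu+i)/q$ and $\omega'=(\nu'+i)/q'$ are roots of positive definite integral binary quadratic forms of discriminant $-4$. There is only one class of such forms. So we can write $\omega=\gamma i$ and $\omega'=\gamma gi$ with $\gamma,g\in\SL_2(\Z)$. We fix $\gamma$; then different pairs $(q',\nu')$ give different $g$. The formula for hyperbolic distance gives
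\[
\|g\|^2=2+\frac{|\omega-\omega'|^2}{\operatorname{Im}\omega\,\operatorname{Im}\omega'}\le Y,\qquad\text{where } Y=2+(L^2+1)T .
\]
Moreover $q'=1/\operatorname{Im}\omega'=c^2+d^2$, where $(c,d)=\mathbf ug$ and $\mathbf u$ is the bottom row of $\gamma$.

If $T$ is bounded in terms of $L$, the lemma follows from \eqref{eq:lattice} with $N=1$. So suppose that $T$ is large enough that $q'>T\ge Y^{1/2}$. We sift the matrices $g$ with $\|g\|^2\le Y$ by the primes $\ell\equiv1\pmod4$, removing those with $\ell\mid c^2+d^2$. The vector $\mathbf u$ is primitive. So as $g$ runs over $\SL_2(\Z/\ell\Z)$, the vector $\mathbf ug$ is uniform among the $\ell^2-1$ non-zero vectors. Of these, $2(\ell-1)$ satisfy $c^2+d^2\equiv0\pmod\ell$. By \eqref{eq:lattice} and the Chinese remainder theorem, for a squarefree product $N$ of such primes,
\[
\#\{g:\|g\|^2\le Y,\ N\mid c^2+d^2\}=\kappa Y\prod_{\ell\mid N}\frac2{\ell+1}+O(N^{C+3}Y^{1-\delta}),
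\]
uniformly in $\mathbf u$. This is a sieve problem of dimension one whose level of distribution is a fixed power of $Y$. Selberg's upper bound sieve, with the primes up to a small fixed power of $Y$, leaves $O(Y/\log Y)$ matrices. The matrices we are counting are among them, since $q'$ is a prime larger than $Y^{1/2}$.
\end{proof}

Fix an integer $L\ge1$. Put $J(q,\nu)=[\nu/q,(\nu+L)/q)$ and
\[
N_L(\theta,X)=\#\{(q,\nu)\in\cR:\ q\le X,\ \theta\in J(q,\nu)\}.
\]
If $\theta\in J(q,\nu)$, then $\floor{\theta q}=\nu+l$ with $0\le l<L$. By \eqref{eq:i}, $q$ then divides the value at $\floor{\theta q}$ of the relation polynomial $(z-l+1)^4-(z-l-1)^4$. Two different integers $\nu,\nu'$ with $(q,\nu),(q,\nu')\in\cR$ satisfy $q\mid\nu-\nu'$ or $q\mid(\nu-\nu')^2+4$. So each prime $q>L^2+4$ contributes at most one pair to $N_L(\theta,X)$. Theorem \ref{thm:laws}(3) now shows that every set $\cE$ admissible for $\theta$ satisfies
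\begin{equation}\label{eq:EN}
\cE(X)\ge N_L(\theta,X)-O_{\theta,L,\cE}(1).
\end{equation}

Fix a bounded interval $I$ of positive length. By \eqref{eq:DFI} and partial summation,
\begin{equation}\label{eq:first}
\sum_{\substack{(q,\nu)\in\cR,\ q\le X\\ J(q,\nu)\cap I\ne\emptyset}}\frac1q\sim|I|\log\log X,
\qquad
\int_IN_L(\theta,X)\ud\theta\sim L|I|\log\log X .
\end{equation}
If $q'\ge q$ and $J(q',\nu')$ meets $J(q,\nu)$, then $|\nu'/q'-\nu/q|\le L/q$, and the intersection has length at most $L/q'$. Lemma \ref{lem:sieve} with $T=2^j$ therefore gives, for each $(q,\nu)\in\cR$,
\[
\sum_{\substack{(q',\nu')\in\cR\\ q\le q'\le X}}|J(q,\nu)\cap J(q',\nu')|\ll_L\sum_{1\le j\ll\log X}\frac{2^j}{j}\cdot\frac1{2^jq}\ll\frac{\log\log X}q .
\]
Together with \eqref{eq:first}, this yields
\[
\int_IN_L(\theta,X)^2\ud\theta\ll_L|I|(\log\log X)^2
\]
for $X$ large in terms of $I$ and $L$. The implied constant does not depend on $I$.

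By the Paley--Zygmund inequality there is $c_L>0$, independent of $I$, such that for all large $X$ the inequality
\[
N_L(\theta,X)\ge\tfrac12L\log\log X
\]
holds on a subset of $I$ of measure at least $c_L|I|$. Let $\Theta_L$ be the set of $\theta$ for which it holds for infinitely many integers $X$. Then $|\Theta_L\cap I|\ge c_L|I|$ for every $I$. By Lebesgue's density theorem, $\Theta_L$ has full measure. For $\theta\in\bigcap_L\Theta_L$, the bound \eqref{eq:EN} gives $\limsup\cE(X)/\log\log X\ge L/2$ for every $L$. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:short}}\label{sec:short}

\subsection{Counting relations}
The next lemma rests on known ideas. The passage from congruences to equations by resultants is due to Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS1}. The scarcity of non-trivial solutions of the resulting equations is treated in \cite{BGKS2} and by Heap, Sahay and Wooley \cite{HSW}. We include a proof of the uniform statement that we need.

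\begin{lemma}\label{lem:paucity}
Fix $r\ge1$ and $0<\delta<1/2$. Let $q\to\infty$ and $M\to\infty$ with $M=q^{o(1)}$. Suppose that $bk\not\equiv a\pmod q$ for all integers $a,b$ with $1\le b\le M^\delta$ and $|a|\le M^{1+\delta}$. Then the number of $\bm,\bn\in(\Z\cap[-M,M])^r$ such that $q\mid h_{\bm,\bn}(k)$ and $\bn$ is not a permutation of $\bm$ is at most $M^{r-\delta+o(1)}$.
\end{lemma}

\begin{proof}
By the case $b=1$ of the hypothesis, $q\nmid k-m$ for $|m|\le M$. So we may cancel common entries of $\bm$ and $\bn$. Each cancelled pair can be restored in $O(M)$ ways. It therefore suffices to show, for $1\le s\le r$, that there are at most $M^{s-\delta+o(1)}$ solutions of length $s$ with $m_i\ne n_j$ for all $i,j$.

Suppose that there is such a solution. Its polynomial is non-zero and has coefficients $M^{O(1)}$, which are smaller than $q$. Hence it has a primitive irreducible factor $f$, of degree $d\ge1$ and with coefficients $M^{O(1)}$, such that $q\mid f(k)$. For any solution $(\bm,\bn)$, the polynomial $h_{\bm,\bn}$ is non-constant, and its resultant with $f$ is a multiple of $q$ of size $M^{O(1)}$. So this resultant vanishes, and $f\mid h_{\bm,\bn}$ in $\Z[z]$. Also $f(m)\ne0$ for $|m|\le M$, since otherwise $f=\pm(z-m)$ and $q\mid k-m$.

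Multiplying the equations $h_{\bm,\bn}(\xi)=0$ over the roots $\xi$ of $f$ gives the first of the following facts. Evaluating $h_{\bm,\bn}$ at $m_i$ gives the second:
\begin{equation}\label{eq:two}
\prod_if(m_i)=\prod_jf(n_j)\ne0,\qquad\qquad f(m_i)\ \Big|\ \prod_j(m_i-n_j)\ne0 .
\end{equation}
By the first fact and the divisor bound, each of $\bm$ and $\bn$ determines the other up to $M^{o(1)}$ choices.

Let $\mathcal N$ be the set of integers within distance $M^{1/2}$ of a root of $f$. There are at most $M^{s/2+o(1)}\le M^{s-\delta+o(1)}$ solutions with every $m_i\in\mathcal N$. For the other solutions we may assume by symmetry that $m_1\notin\mathcal N$. By the second fact in \eqref{eq:two}, we can write $|f(m_1)|=d_1\cdots d_s$ with $d_j\mid m_1-n_j$. Given $m_1$, there are $M^{o(1)}$ such factorizations, and each leaves at most $4M/d_j$ choices for $n_j$. So these solutions number at most
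\[
M^{s+o(1)}\Sigma,\qquad\text{where}\quad\Sigma=\sum_{|m|\le M,\ m\notin\mathcal N}\frac1{|f(m)|}.
\]
If $d\ge2$, then $|f(m)|\ge\min_\xi|m-\xi|^2$ for $m\notin\mathcal N$, and so $\Sigma\ll M^{-1/2}$. If $d=1$, write $f=bz-a$ with $b\ge1$. When $b>M^\delta/2$ we have $\Sigma\ll M^{-\delta}\log M$. When $b\le M^\delta/2$, the hypothesis gives $|a|>M^{1+\delta}$. Then $|f(m)|\ge M^{1+\delta}/2$, and so $\Sigma\ll M^{-\delta}$.
\end{proof}

\subsection{The Gaussian limit}
Since $x<q$, the bound \eqref{eq:orth} gives $\E|S_q(0)|^2\ll1$ and $\E|S_q(s)-S_q(t)|^2\ll|s-t|^2$. So the family $S_q$ is tight. For a rapidly decaying function $\varphi$ on $\R$, put
\[
S(\varphi)=x^{-1/2}\sum_{n\in\Z}\chi(n)e(n\theta)\varphi\Big(\frac{n-y}x\Big).
\]
Let $\varphi$ be a linear combination of the functions $e(tu)\mathbf 1_{(0,1]}(u)$. By the Cram\'er--Wold device, it is enough to show that $S(\varphi)$ tends to a circular complex Gaussian of variance $\|\varphi\|_2^2$.

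We first smooth $\varphi$. Let $\psi$ be a Schwartz function such that $\check\psi(v)=\int\psi(u)e(uv)\ud u$ has compact support, and put $\rho=\varphi-\psi$. For $|u|\le H/2$ we have $\sum_{j\ne0}|\rho(u+jH)|\ll_\rho H^{-2}$. Grouping the terms of $S(\rho)$ modulo $q$ and using \eqref{eq:orth}, we obtain
\[
\big(\E|S(\rho)|^2\big)^{1/2}\le\Big(\frac1x\sum_{n\in\Z}\Big|\rho\Big(\frac{n-y}x\Big)\Big|^2\Big)^{1/2}+O_\rho(H^{-3/2})\longrightarrow\|\rho\|_2 .
\]
Such functions $\psi$ are dense in $L^2(\R)$. So it suffices to prove that $S(\psi)$ tends to a circular complex Gaussian of variance $\|\psi\|_2^2$.

Write $\theta=(k+\sigma)/q$ with $k\in\Z$ and $0\le\sigma<1$. For $\chi\ne\chi_0$ we have
\[
\chi(n)=\frac{\tau(\chi)}q\sum_{m\bmod q}\chibar(m)e(-mn/q).
\]
Inserting this and applying Poisson summation in $n$ gives, for $\chi\ne\chi_0$,
\[
S(\psi)=\sum_{l\in\Z}a_lY_l,\qquad a_l=H^{-1/2}\,e\Big(\frac{y(l+\sigma)}q\Big)\check\psi\Big(\frac{l+\sigma}H\Big).
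\]
The coefficients $a_l$ vanish for $|l|>M$, for some $M\asymp_\psi H$. They satisfy $|a_l|\ll_\psi H^{-1/2}$ and $\sum|a_l|^2\to\|\psi\|_2^2$. The principal character has probability $o(1)$, so we may work with $T=\sum a_lY_l$ in place of $S(\psi)$.

The hypothesis of Lemma \ref{lem:paucity} holds with $\delta=\eps/2$ for large $q$. Indeed, a congruence $bk\equiv a\pmod q$ with $1\le b\le M^\delta$ and $|a|\le M^{1+\delta}$ would give $b\le H^\eps$ and
\[
\|b\theta\|\le\frac{|a|+b}q\le\frac{2M^{1+\delta}}q<\frac{H^\eps}x,
\]
contrary to \eqref{eq:minor}.

Now expand $\E\,T^r\overline T^{\,s}$ and apply Lemma \ref{lem:moments}. The error terms contribute $O(H^{(r+s)/2}q^{-1/2})=o(1)$. For $r\ne s$ there is nothing else. For $r=s$, the pairs in which $\bn$ is a permutation of $\bm$ contribute $r!(\sum|a_l|^2)^r+O(1/H)$. By Lemma \ref{lem:paucity}, all other pairs contribute at most $H^{-\delta+o(1)}$. Hence
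\[
\E\,T^r\overline T^{\,s}\longrightarrow\mathbf 1_{r=s}\,r!\,\|\psi\|_2^{2r}.
\]
These are the moments of the required Gaussian, and they determine it. \qed

\end{document}
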